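\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NM}{\vartriangleleft}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\OO}{\mathbf O}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\av}[1]{\mathbb E_{#1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\fpr}{fpr}

\begin{document}
\title{Picky subgroups and the $p$-length of $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson conjectured that if a $p$-subgroup $A$ of a finite $p$-solvable group $G$ lies in only one Sylow $p$-subgroup, then the $p$-length of $G$ is bounded in terms of $|A|$. Rae proved this when $p$ is odd or $A$ is cyclic. We prove the conjecture in full. For every prime $p$ we obtain a bound that is linear in $\log_p|A|$, and this order of growth is best possible. We also give applications to groups of automorphisms and to vertices of Brauer characters.
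\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$. Following the terminology of Moret\'o and Rizo for elements (see \cite{M}), we call a $p$-subgroup $A$ of a finite group $G$ {\bf picky} if exactly one Sylow $p$-subgroup of $G$ contains it. When $G$ is $p$-solvable, we write $l_p(G)$ for its {\bf $p$-length}. More than fifty years ago, Thompson conjectured that $l_p(G)$ is bounded in terms of $|A|$ whenever $A$ is picky in $G$.

The main progress on this conjecture is due to Rae \cite{R}, who built on techniques of Dade \cite{D} and Hartley. We state his results as they are recorded in Section 2 of \cite{M}.

\begin{thm}[Rae]\label{rae}
Let $A$ be a picky subgroup of order $p^n>1$ in a $p$-solvable group $G$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $A$ is cyclic, then $l_p(G)\le 2n$.
\item If $p$ is odd, then $l_p(G)$ is bounded in terms of $|A|$.
\end{enumerate}
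\end{thm}

The question has returned with the recent work on character values at picky elements \cite{M,MNR}. In May 2026, Moret\'o \cite{M} reported that, to his knowledge, it was still open for $p=2$ and noncyclic $A$, and we know of no later progress. Our main result settles this remaining case. Its proof treats all primes alike and does not use Theorem \ref{rae}.

\begin{thmA}\label{thm:A}
Let $G$ be a $p$-solvable group with a picky subgroup of order $p^n$. Then
$$l_p(G)\le 10^6(n+1).$$
\end{thmA}

We have not tried to optimize the constant. Linear growth cannot be improved, since for all $p$ and $n$ there is a solvable group of $p$-length $n$ with a picky subgroup of order $p^n$; see Lemma \ref{example}. We are not aware of an earlier linear bound for noncyclic $A$, even for odd $p$.

The proof has some resemblance to the work of Chang and Jin \cite{CJ} on vertices and weights, which in turn follows \cite{IN,NS}. They replace their counting problem by a relative inequality and carry it through the normal $\pi$- and $\pi'$-layers of the group, using Clifford theory over a central character together with coprime action. Our relative inequality concerns a different quantity, namely the average order of $A^g\cap H$ for a subgroup $H$. We show that this average decreases exponentially with the number of layers of $G$ that $H$ fails to contain. The decrease occurs at the $p'$-layers, where $A$ has no fixed points. Taking $H=1$ gives Theorem \ref{thm:A}.

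Theorem \ref{thm:A} has the following form for groups of automorphisms. For related earlier work with $p$ odd, see Hartley and Rae \cite{HR}.

\begin{thmA}\label{thm:B}
Let a group $A$ of order $p^n$ act on a $p$-solvable group $G$. Assume that $A$ has no nontrivial fixed point on any chief factor of $GA$ that lies in $G$ and has $p'$-order. Then $l_p(G)\le 10^6(n+1)$.
\end{thmA}

Finally, we return to the setting of \cite{CJ}. In a $p$-solvable group $G$, a $p$-subgroup $Q$ is a {\bf vertex} of $\varphi\in\IBr(G)$ if $\varphi$ is induced from a Brauer character of $p'$-degree of a subgroup that has $Q$ as a Sylow $p$-subgroup. A {\bf $p$-weight} is a pair $(Q,\tau)$ in which $Q$ is a $p$-subgroup and $\tau\in\Irr(\NN_G(Q)/Q)$ has $p$-defect zero.

\begin{corA}\label{cor:C}
Let $G$ be $p$-solvable with $l_p(G)>10^6(n+1)$, and let $A\le G$ have order $p^n$. Then
\begin{enumerate}[label={\upshape(\alph*)}]
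\item $A$ lies in a vertex of some $\varphi\in\IBr(G)$ of degree divisible by $p$, and
\item $G$ has a $p$-weight $(Q,\tau)$ such that $A\le Q$ and $Q$ is not a Sylow $p$-subgroup of $G$.
\end{enumerate}
\end{corA}

Groups, sets and dimensions are finite throughout. For standard facts on characters and coprime action we refer to \cite{I1976,I2008}.

\section{Preliminaries}
This section collects the facts on $p$-series and on fixed points that we need. Groups act on the right. If $a$ acts on a nonempty set $\Omega$, then $\fpr_\Omega(a)$ is the proportion of points of $\Omega$ fixed by $a$. If $a$ acts linearly on an $\FF_p$-space $Y$, possibly zero, we put
$$f_Y(a)=\min\{1,\,p^{(1-s)/2}\},\qquad\text{where } s=\dim[Y,a].$$
This number is unchanged when $Y$ is replaced by its dual $Y^*$.

\subsection{Picky subgroups}

\begin{lem}\label{picky}
Let $A\le P$, where $P$ is a Sylow $p$-subgroup of $G$.
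\begin{enumerate}[label={\upshape(\alph*)}]
\item If $K\NM G$ is a $p'$-group and $x\in K$, then $A\le P^x$ if and only if $x\in\CC_K(A)$, and $P=P^x$ if and only if $x\in\CC_K(P)$.
\item If $A$ is picky in $G$, then it is picky in each subgroup containing it, and its image is picky in each quotient of $G$.
\item Suppose that $A$ is picky. Let $V$ be an abelian chief factor of $p'$-order with $\OO_p(G/\CC_G(V))>1$. Then $A$ has no nonzero fixed vector on $V$ or on $V^*$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A\le P^x$ and $a\in A$, then $a^{-1}a^x\in P^x\cap K=1$. The converse is clear, and the second assertion of (a) is the case $A=P$.

For (b), if $A\le H\le G$, then a Sylow $p$-subgroup of $H$ containing $A$ lies in $P$, and so it equals $P\cap H$. The claim on quotients follows by taking for $H$ the preimage of a Sylow $p$-subgroup that contains the image of $A$.

For (c), we may assume by (b) that $V\NM G$. Then (a) gives $\CC_V(A)=\CC_V(P)$. This is trivial, because $\OO_p(G/\CC_G(V))$ has no nontrivial fixed point on $V$. The action of $A$ is coprime, so the same holds for $V^*$.
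\end{proof}

\subsection{The lower $p$-series}
For a $p$-solvable group $G$, define $N_i=N_i(G)$ by $N_0=\OO^{p'}(G)$ and
$$N_{i+1}=\OO^{p}(N_i)\ \text{ for even } i,\qquad N_{i+1}=\OO^{p'}(N_i)\ \text{ for odd } i.$$
These subgroups are mapped onto the corresponding subgroups of any quotient, and $l_p(G)$ is the number of even $i$ with $N_i>1$. We have
\begin{equation}\label{comm}
N_i=[N_i,N_{i-1}]N_{i+1}\qquad(i\ge1).
\end{equation}
Indeed, $N_{i-1}/[N_i,N_{i-1}]N_{i+1}$ is the direct product of a $p$-group and a $p'$-group, while $N_{i-1}$ has no nontrivial quotient of the same type ($p$ or $p'$) as $N_i/N_{i+1}$.

The next lemma reduces Theorem \ref{thm:A} to solvable groups. It is a Frattini argument of the kind used to construct Fitting chains in \cite{D}.

\begin{lem}\label{reduce}
Let $G$ be $p$-solvable with $l_p(G)=l\ge1$, and let $P$ be a Sylow $p$-subgroup. Assume that no proper subgroup containing $P$ has $p$-length $l$. Then $G=N_0$, and $N_i/N_{i+1}$ is nilpotent for all $i\le 2l-2$.
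\end{lem}

\begin{proof}
The first assertion is clear. Suppose that $X=N_i/N_{i+1}$ is not nilpotent, where $i\le 2l-3$ is odd. Put $L=N_{i+1}$ and $e=l_p(L)=l-(i+1)/2\ge1$. Let $U$ be the largest normal subgroup of $L$ of $p$-length less than $e$. As $L=\OO^{p'}(L)$, the quotient $L/U$ is a nontrivial $p$-group. Let $E$ be its Frattini quotient. By \eqref{comm}, the group $C=\CC_X(E)$ is a proper normal subgroup of $X$. Let $S$ be the image of $P\cap N_{i-1}$ in $G/L$. Since $N_{i-1}=\OO^{p'}(N_{i-1})$, we have $X=[X,S]$.

Choose a $P$-invariant Sylow $q$-subgroup $X_q$ of $X$ for each prime $q$. We claim that some $X_q$ is not normal in $X$ and satisfies $[\NN_X(X_q),S]\not\le C$. Assume otherwise, and let $X_0$ be the product of the normal Sylow subgroups of $X$. Then $S$ centralizes $X/X_0C$, so $X=X_0C$. Hence a nonnormal $X_q$ lies in $C$, and the Frattini argument gives $X=C\NN_X(X_q)$. But then $[X,S]\le C$, a contradiction.

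For such a prime $q$, let $T/L=\NN_{G/L}(X_q)$. Then $P\le T<G$ and $G=TN_i$. The normal subgroup $N_{i-1}(T)$ of $T$ covers $N_{i-1}/N_i$, so its image in $T/L$ contains $S$. That image therefore contains the $p'$-group $[\NN_X(X_q),S]$, and hence so does the image of $N_i(T)$. Thus $N_i(T)$ acts nontrivially on $E$. It follows that $[L,N_i(T)]$ is a normal subgroup of $L$ not contained in $U$, so it has $p$-length $e$. It lies in $N_i(T)$, and so $l_p(T)\ge (i+1)/2+e=l$. This contradicts the hypothesis.
\end{proof}

\begin{lem}\label{degree}
If $G$ is a $p$-solvable permutation group of degree $d$, then $d\ge p^{l_p(G)}$.
\end{lem}

\begin{proof}
The $p$-length of a $p$-solvable group is at most the derived length of its Sylow $p$-subgroups. This is due to Hall and Higman \cite{HH} for odd $p$, and to Bryukhanova \cite{B} for $p=2$. A Sylow $p$-subgroup of the symmetric group of degree $d$ has derived length $\lfloor\log_p d\rfloor$.
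\end{proof}

\subsection{Orbits with many fixed points}
It is well known that a nonidentity element of a primitive solvable linear group fixes a subspace of at most three quarters of the dimension. We include a proof of the case needed in the next lemma.

\begin{lem}\label{orbit}
Let $H$ be solvable, and let $Y$ be an irreducible $\FF_pH$-module of dimension $d$. Then $H$ has an orbit $\Omega$ of nonzero vectors in $Y$ such that, for every $p$-element $a\in H$,
$$\fpr_\Omega(a)\ge 1-\frac{4\dim[Y,a]}{d}.$$
\end{lem}

\begin{proof}
Suppose first that $Y$ is primitive and faithful. We show that $\dim[Y,a]\ge d/4$ for each $p$-element $a\ne1$. The Fitting subgroup $F$ of $H$ is a $p'$-group, and $a$ does not centralize it. Let $L\le F$ be minimal among the normal subgroups of $H$ not centralized by $a$, and let $X$ be the normal closure of $a$. Coprime action and minimality give $L=[L,X]$. Also $X$ centralizes $[L,F]<L$, so $[L,F]\le\ZZ(L)$ by the three subgroups lemma. Thus $L'\le\ZZ(L)$.

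Since $Y$ is homogeneous under $\ZZ(L)$, no nonidentity element of $\ZZ(L)$ fixes a nonzero vector. Choose $x\in L$ with $c=[x,a]\ne1$. If $c\in\ZZ(L)$, then $\CC_Y(c)=0$. Otherwise $1\ne[c,y]\in\ZZ(L)$ for some $y\in L$, and then $\CC_Y(c)\cap\CC_Y(c^y)=0$. In both cases $\dim\CC_Y(c)\le d/2$. As $\CC_Y(a)\cap\CC_Y(a^x)\le\CC_Y(c)$, we obtain $2\dim[Y,a]\ge d/2$.

In general, write $Y=Y_1\oplus\dots\oplus Y_r$, where $H$ permutes the summands transitively and each is a primitive module for its stabilizer. Let $\Omega$ be the orbit of a nonzero vector of $Y_1$, and let $b$ be the number of summands that $a$ does not fix pointwise. An $\langle a\rangle$-orbit of $t\ge2$ summands contributes at least $(t-1)d/r\ge td/2r$ to $\dim[Y,a]$. An invariant summand on which $a$ is nontrivial contributes at least $d/4r$. Hence $\dim[Y,a]\ge bd/4r$. Since $\Omega$ is evenly distributed among the summands, $\fpr_\Omega(a)\ge1-b/r$, and the lemma follows.
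\end{proof}

\subsection{Groups of class two}
We set
$$\alpha=p^{-1}+(1-p^{-1})p^{-1/2}<1.$$

\begin{lem}\label{classtwo}
Let $Z\le M$ be normal $p$-subgroups of a group $J$, where $Z\le\ZZ(M)$ and $M/Z$ is elementary abelian. Let $J$ act on a set $\Omega$ on which $M$ is transitive, and put $T=M_vZ$ for $v\in\Omega$. Then $T\NM J$, and every $a\in J$ that acts nontrivially on $\Omega$ satisfies
$$\fpr_\Omega(a)\le\alpha f_{M/T}(a).$$
\end{lem}

\begin{proof}
Both $M$ and $J_v$ normalize $T$, so $T\NM J$ and $T$ does not depend on $v$. We may therefore assume that $a$ fixes $v$. Write $c(m)=m^am^{-1}$ for $m\in M$. Then $a$ fixes $v^m$ exactly when $c(m)\in M_v$. Let $s=\dim[M/T,a]$. The proportion of $m$ with $c(m)\in T$ is $p^{-s}$. If $s\ge1$, this is at most $p^{-1}f_{M/T}(a)$, and we are done.

Assume that $s=0$, so that $c(M)\subseteq T$. For a linear character $\chi$ of the abelian group $T/M_v$, put $Q_\chi(m)=\chi(c(m))$. Then $\fpr_\Omega(a)$ is the average of $Q_\chi(m)$ over all $\chi$ and $m$. We have
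$$Q_\chi(mm')=Q_\chi(m)Q_\chi(m')b(m,m'),\qquad\text{where } b(m,m')=\chi([c(m'),m^{-1}]),$$
and $b$ is multiplicative in each variable. Consequently
$$\Big|\sum_{m}Q_\chi(m)\Big|^2=\sum_m Q_\chi(m)\sum_{m'}b(m,m').$$
If $b\ne1$, the inner sum vanishes for $m$ outside a proper subgroup of $M$, so the average of $Q_\chi$ has absolute value at most $p^{-1/2}$. If $b=1$ and $Q_\chi\ne1$, then $Q_\chi$ is a nontrivial linear character, and its average is $0$. Finally, since $a$ is nontrivial on $\Omega$, the characters $\chi$ with $Q_\chi=1$ form a proper subgroup of $\Irr(T/M_v)$. Thus $\fpr_\Omega(a)\le\alpha$.
\end{proof}

The next lemma exploits the absence of fixed points over a central character. The bound \eqref{weil} in its proof is a weak form of the familiar formula for the absolute values of Weil characters; see \cite{I1973}.

\begin{lem}\label{gain}
Let a $p$-group $B$ act on a $p$-group $M$ for which $M/\ZZ(M)$ is elementary abelian. Let $W$ be a module of dimension $d>0$ for the semidirect product $MB$, over an algebraically closed field of characteristic different from $p$. Assume that $\ZZ(M)$ acts on $W$ through a linear character $\lambda$, and put
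$$R=\{m\in M\mid [m,M]\le\ker\lambda\}.$$
If $\CC_W(B)=0$, then
$$\sum_{a\in B}\dim\CC_W(\langle a^M\rangle)\le p^{-1/2}\,d\sum_{a\in B}f_{M/R}(a).$$
\end{lem}

\begin{proof}
Since $MB$ is a $p$-group, we may replace $W$ by a complex unitary representation $\rho$ with the same Brauer character $\varphi$. Write $s(a)=\dim[M/R,a]$. We first show that
\begin{equation}\label{weil}
|\varphi(a)|\le d\,p^{-s(a)/2}\qquad(a\in B).
\end{equation}
An element $m\in M\setminus R$ is conjugate to $mz$ for some $z\in\ZZ(M)$ with $\lambda(z)\ne1$, so $\varphi(m)=0$. Choose $p^{s(a)}$ elements $m_j\in M$ whose commutators $[a,m_j]$ lie in distinct cosets of $R$. The matrices $\rho(a^{m_j})$ are then pairwise orthogonal for the trace inner product. Each has squared norm $d$ and trace $\varphi(a)$. Bessel's inequality, applied to the identity matrix, gives \eqref{weil}.

Let $B_0$ be the kernel of $B$ on $M/R$. Suppose that the $M$-submodule $\CC_W(\langle a^M\rangle)$ is nonzero. Both $[M,a]$ and $[M,a,M]\le\ZZ(M)$ act trivially on it. Hence $[M,a]\le R$, that is, $a\in B_0$. So the sum to be estimated is at most $\sum_{a\in B_0}\dim\CC_W(a)$.

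Let $V$ be a nontrivial irreducible $B_0$-module. Some $z\in B_0$ acts on $V$ as a scalar of order $p$. The spaces $\CC_V(az^j)$ with $0\le j<p$ are eigenspaces of $a$ for distinct eigenvalues, so $\sum_{a\in B_0}\dim\CC_V(a)\le|B_0|\dim V/p$. Writing $d_0=\dim\CC_W(B_0)$, we deduce that
$$\sum_{a\in B_0}\dim\CC_W(a)\le |B_0|d_0+|B_0|d/p.$$
On the other hand, $\sum_{a\in B}\varphi(a)=0$ by hypothesis. Together with \eqref{weil}, this gives
$$|B_0|d_0=-\sum_{a\in B\setminus B_0}\varphi(a)\le p^{-1/2}\,d\sum_{a\in B\setminus B_0}f_{M/R}(a).$$
As $f_{M/R}=1$ on $B_0$, the lemma follows.
\end{proof}

\section{Proof of Theorems A and B}
Both theorems come from a relative statement about all subgroups $H$ of $G$, of which we finally need only the case $H=1$. Suppose that $G$ is $p$-solvable with $G=N_0$. The {\bf level} of $H\le G$ is the least $k$ such that $N_k\le H$. Put $\varepsilon=1/(2\cdot10^6)$.

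\begin{thm}\label{main}
Let $G$ be a $p$-solvable group such that $G=N_0$ and every factor $N_i/N_{i+1}$ is nilpotent. Let $A$ be a picky $p$-subgroup of $G$. If $H\le G$ has level $k$, then
$$\frac1{|G|}\sum_{g\in G}|A^g\cap H|\le |A|\,p^{1-\varepsilon k}.$$
\end{thm}

\begin{proof}
For a real function $f$ on a subgroup $H$, write
$$\av H(f)=\frac1{|G|}\sum_{g\in G}\ \sum_{a\in A^g\cap H}f(a),\qquad \mu(H)=\av H(1).$$
Thus $\mu(H)$ is the quantity to be bounded. It is invariant under conjugation, it increases with $H$, and it is at most $|A|$. If $H$ acts on a nonempty set $\Omega$, then
\begin{equation}\label{avg}
\av H(\fpr_\Omega)=\frac1{|\Omega|}\sum_{\omega\in\Omega}\mu(H_\omega).
\end{equation}

For $k\ge1$, a {\bf $k$-module} is the dual of a chief factor of $G$ that is centralized by $N_k$ but not by $N_{k-1}$, and whose order is a power of $p$ if $k$ is even and is prime to $p$ if $k$ is odd. The stabilizer of a nonzero vector in a $k$-module has level $k$. Let $m_k$ be the maximum of $\mu(H)$ over all subgroups of level $k$. Let $w_k$ be the maximum of $\mu(G_v)$ over all nonzero vectors $v$ in $k$-modules. An empty maximum is taken to be $0$, so $w_k\le m_k$.

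Put $\beta_k=|A|p^{1-\varepsilon k}$. We prove by induction on $k$ that
\begin{equation}\label{ind}
m_k\le\beta_k,\qquad m_k\le p^{-1/100}\beta_k\ \ (k\text{ even}),\qquad w_k\le p^{-1/25}\beta_k\ \ (k\text{ odd}).
\end{equation}
For $k\le2$ this holds because $\beta_k\ge p^{1/2}|A|$. So let $k\ge2$, and assume \eqref{ind} for all indices up to $k$.

\smallskip
\emph{Step 1. If $H\le J$ have levels $h$ and $i$, respectively, then $|J:H|\ge p^{(h-i-1)/2}$. If $Y$ is a nonzero $N_i$-submodule of an $h$-module with $h$ even, then $\dim Y\ge(h-i-1)/2$.}

We may assume that $i<h$. Let $K$ be the kernel of $N_i$ on the cosets of $H$ in $J$, or on $Y$, and let $K_0$ be the intersection of the $G$-conjugates of $K$. Then $N_{h-1}\not\le K_0$. In the first case this is because $K\le H$, and in the second because the conjugates of $Y$ span the module. Hence $l_p(N_i/K_0)$ is at least the number of even integers between $i$ and $h-1$, which is at least $(h-i-1)/2$. Since $N_i/K_0$ embeds in a direct power of $N_i/K$, the same bound holds for $l_p(N_i/K)$. Now apply Lemma \ref{degree}.

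\smallskip
\emph{Step 2. The assertions on $m_{k+1}$ in \eqref{ind} hold.}

Put $t=p^{-1/25}$ if $k$ is odd and $t=p^{-1/100}$ if $k$ is even. Then $w_k\le t\beta_k$, and it suffices to prove that $m_{k+1}\le t^{1/4}\beta_{k+1}$.

Let $H$ be maximal among the subgroups of level $k+1$, and use bars for images modulo the core of $H$. The group $L=\overline{N_k}$ is nontrivial and nilpotent. Choose a minimal normal subgroup $Z$ of $\overline G$ in $L$, so that $Z\le\ZZ(L)$, and let $J$ be the preimage of $\overline HZ$. By maximality, $J$ has level $i\le k$. Thus $L=(L\cap\overline H)Z$, so $L'\le\overline H$, which forces $L'=1$. By \eqref{comm} and coprime action, $N_{k-1}$ has no nontrivial fixed point on $L$. Therefore $Z^*$ is a $k$-module.

Let $\Omega$ be the set of cosets of $H$ in $J$, and put $r=|\Omega|$. The group $Z/(Z\cap\overline H)$ acts regularly on $\Omega$, and its dual $Y$ is a $J$-submodule of $Z^*$ of order $r>1$. An element $a\in J$ fixes either $0$ or $|\CC_Y(a)|$ points of $\Omega$. Hence $\fpr_\Omega\le\fpr_Y$, and \eqref{avg} gives
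\begin{equation}\label{layer}
\mu(H)\le\frac1r\mu(J)+\Big(1-\frac1r\Big)w_k.
\end{equation}

If $r<p$, then every $p$-element of $J$ acts trivially on $Y$. For $0\ne y\in Y$ we get $\mu(H)\le\mu(J)=\mu(J_y)\le t\beta_k$.

Suppose that $r\ge p$. Step 1 gives $r\ge p^{(k-i)/2}$, so $\mu(J)\le\beta_i\le r^{2\varepsilon}\beta_k$. By \eqref{layer},
$$\mu(H)/\beta_k\le t+(r^{2\varepsilon}-t)/r.$$
The right side is a decreasing function of $r\ge1$, since $t\le2^{-1/100}<1-2\varepsilon$. It is therefore at most $p^{2\varepsilon}\big(p^{-1}+(1-p^{-1})t\big)$. As $p^{-1}\le t$, we have
$$p^{-1}+(1-p^{-1})t\le\min\{2t,\ (1+t)/2\}\le t^{1/3}.$$
For the last inequality, use the first term when $t\le1/3$. When $1/3\le t\le1$, use the second term and the concavity of $t^{1/3}$.

In both cases $\mu(H)\le p^{2\varepsilon}t^{1/3}\beta_k=p^{3\varepsilon}t^{1/3}\beta_{k+1}$. Since $p^{3\varepsilon}\le p^{1/1200}\le t^{-1/12}$, Step 2 is proved.

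\smallskip
If $k$ is odd, the inductive step is complete. From now on $k$ is even, and it remains to bound $w_{k+1}$.

\smallskip
\emph{Step 3. Let $N_{k+1}\le H\le G$, and let $Y$ be an $H$-submodule of a $k$-module. Assume that $Y\ne0$ if $N_{k-1}\le H$. Then $\av H(f_Y)\le p^{1/100}\beta_{k+1}$.}

Write the level of $H$ as $k+1-j$, where $j\ge0$. By the inductive hypothesis and Step 2, we have $\mu(H)\le p^{\varepsilon j}\beta_{k+1}$. Since $f_Y\le1$, we are done if $j\le20000$.

Let $j>20000$. Then $Y\ne0$, and we choose an irreducible $H$-submodule $Y_1\le Y$. Its dimension $d$ is at least $(j-2)/2$ by Step 1. Let $\Omega\subseteq Y_1$ be the orbit given by Lemma \ref{orbit}, and let $a\in H$ be a $p$-element. If $\dim[Y,a]\le d/400$, then $\fpr_\Omega(a)\ge99/100$. Otherwise $f_Y(a)\le p^{1/2-d/800}$. Using \eqref{avg}, we obtain
$$\av H(f_Y)\le\frac{100}{99}\,w_k+p^{1/2-(j-2)/1600}\mu(H).$$
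Now $w_k\le m_k\le p^{\varepsilon-1/100}\beta_{k+1}$ and $100/99<2^{0.0146}$. So the first term is at most $p^{1/200}\beta_{k+1}$. The second is at most $2^{-9}\beta_{k+1}$, because
$$\frac12-\frac{j-2}{1600}+\varepsilon j<-9\qquad\text{for } j>20000.$$
Finally, $p^{1/100}-p^{1/200}\ge2^{1/200}-1>2^{-9}$, which proves Step 3.

\smallskip
Fix a nonzero vector $v$ in a $(k+1)$-module $W$, and now use bars for images in $\overline G=G/\CC_G(W)$. The characteristic of $W$ is not $p$, and $\overline{N_k}$ is a nontrivial normal $p$-subgroup of $\overline G$. Lemma \ref{picky}(c) therefore gives
\begin{equation}\label{fpf}
\CC_W(A)=0.
\end{equation}
No nontrivial normal subgroup of $\overline G$ fixes a nonzero vector of $W$, even after extension of scalars.

\smallskip
\emph{Step 4. Put $X=\overline{N_{k-1}}$. There are normal $p$-subgroups $Z<M$ of $\overline G$ such that $Z\le\ZZ(M)$, $[Z,X]=1$, and $U=(M/Z)^*$ is a $k$-module.}

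This is the usual Hall--Higman reduction. By \eqref{comm}, $X$ does not centralize $\overline{N_k}$. Choose $M\le\overline{N_k}$ minimal among the normal subgroups of $\overline G$ not centralized by $X$, and let $Z=\CC_M(X)$. Then $M/Z$ is a chief factor by minimality, and $Z\le\ZZ(M)$ since $M\le X$. The normal $p$-subgroup $\overline{N_k}$ centralizes $M/Z$. The group $X=\OO^p(X)$ is generated by $p'$-elements, and one of these acts nontrivially on $M$. As it centralizes $Z$, it acts nontrivially on $M/Z$.

\smallskip
For $a\in G$, let $K_a\le\overline G$ be the subgroup generated by the $M$-conjugates of $\overline a$. Let $x$ be the average over $g\in G$ of the number of $a\in A^g$ such that $K_a$ fixes $v$.

\smallskip
\emph{Step 5. We have $x\le p^{-1/2}p^{1/100}\beta_{k+1}$.}

Let $d=\dim W$, and choose a basis $\mathcal B$ of $W$ inside the orbit $v^G$. For each $g\in G$, at most $\dim\CC_W(K_a)$ members of $\mathcal B^g$ are fixed by $K_a$. Averaging over $g$, we see that the proportion of $v^G$ fixed by $K_a$ is at most $\dim\CC_W(K_a)/d$. Hence
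$$x\le\frac1d\sum_{a\in A}\dim\CC_W(K_a).$$

Extend scalars to an algebraically closed field, and decompose $W=\bigoplus_\lambda W_\lambda$ into nonzero weight spaces for $\ZZ(M)$. Put
$$d_\lambda=\dim W_\lambda,\qquad R_\lambda=\{m\in M\mid[m,M]\le\ker\lambda\},\qquad Y_\lambda=(M/R_\lambda)^*.$$
Then $Y_\lambda$ is a $G_\lambda$-submodule of $U$. The $M$-module $\CC_W(K_a)$ is the direct sum of its intersections with the $W_\lambda$, and such an intersection is zero unless $a$ fixes $\lambda$. Moreover, $A_\lambda$ fixes no nonzero vector of $W_\lambda$, since the sum of the $A$-orbit of such a vector would contradict \eqref{fpf}. Lemma \ref{gain}, applied to $A_\lambda$ and $W_\lambda$, now yields
$$x\le p^{-1/2}\sum_\lambda\frac{d_\lambda}d\sum_{a\in A_\lambda}f_{Y_\lambda}(a)
=p^{-1/2}\sum_\lambda\frac{d_\lambda}d\,\av{G_\lambda}(f_{Y_\lambda}).$$
The equality holds because the double sum is unchanged when $A$ is replaced by a conjugate.

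It remains to check that Step 3 applies to $G_\lambda$ and $Y_\lambda$. Suppose that $Y_\lambda=0$ and $N_{k-1}\le G_\lambda$. Then $M'$ acts trivially on $W_\lambda$, so $M'=1$. Thus $\lambda$ is an $X$-invariant linear character of $M$, and the nontrivial normal subgroup $[M,X]$ acts trivially on $W_\lambda$. This is impossible, and Step 5 follows.

\smallskip
\emph{Step 6. The bound for $w_{k+1}$.}

Let $J$ be the preimage in $G$ of $\overline{G_v}M$, and let $\Omega=v^M=v^J$. Put $Y=(M/M_vZ)^*$, which is a $J$-submodule of $U$. Suppose that $Y=0$ and $N_{k-1}\le J$. Then $M=M_vZ$, so $M_v$ is normalized by $\overline J$. Hence $[M,X]\le M_v$, which is again impossible. So Step 3 applies to $J$ and $Y$.

Let $e(a)=1$ if $a\in J$ acts trivially on $\Omega$, and let $e(a)=0$ otherwise. Then $\av J(e)=x$. If $e(a)=1$, then $a$ fixes $v$ and $[M,\overline a]\le M_v$, so $f_Y(a)=1$. Combining this with Lemma \ref{classtwo}, we get
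$$\fpr_\Omega\le\alpha f_Y+(1-\alpha)e$$
on $J$. By \eqref{avg} and Steps 3 and 5,
$$\mu(G_v)=\av J(\fpr_\Omega)\le\big(\alpha+(1-\alpha)p^{-1/2}\big)\,p^{1/100}\beta_{k+1}.$$
With $u=p^{-1/2}$, the first factor equals $2u-2u^3+u^4$. We claim that it is at most $p^{-1/20}$. For $p=2$ it is less than $0.96<2^{-1/20}$. For $p=3$ it is less than $0.89<3^{-1/20}$. For $p\ge5$ it is at most $2u$, and $p^{9/20}>2$. Therefore $w_{k+1}\le p^{-1/25}\beta_{k+1}$. This establishes \eqref{ind} for $k+1$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $A$ be picky of order $p^n$, and assume that $l=l_p(G)\ge1$. By Lemma \ref{picky}(b), we may replace $G$ by a subgroup that is minimal subject to containing a Sylow $p$-subgroup above $A$ and having $p$-length $l$. We may then factor out the $p'$-group $N_{2l-1}$. By Lemma \ref{reduce}, the hypotheses of Theorem \ref{main} now hold. The trivial subgroup has level $2l-1$, so
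$$1\le p^{\,n+1-\varepsilon(2l-1)}.$$
Thus $2l-1\le2\cdot10^6(n+1)$, and hence $l\le10^6(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, it is enough to show that $A$ is picky in the semidirect product $GA$. We use induction on $|G|$, the case $G=1$ being trivial. Let $K\le G$ be a minimal normal subgroup of $GA$, and let $P$ be a Sylow $p$-subgroup of $GA$ containing $A$. By induction, every Sylow $p$-subgroup containing $A$ lies in $KP$. If $K$ is a $p$-group, we are done. Otherwise $\CC_K(A)=1$, and Lemma \ref{picky}(a) applies.
\end{proof}

The next lemma justifies our remark on the order of growth in Theorem \ref{thm:A}.

\begin{lem}\label{example}
For every prime $p$ and every $n\ge1$, some solvable group of $p$-length $n$ has a picky cyclic subgroup of order $p^n$.
\end{lem}

\begin{proof}
Let $F=V\langle y\rangle$ be a Frobenius group with abelian kernel $V$ and complement of order $p$, acting naturally on $V$. Put $G_1=F$ and $G_n=G_{n-1}\wr F$. Then $G_n$ has a normal series of length $2n$ whose factors are alternately direct powers of $V$ and of $\langle y\rangle$. Each factor is self-centralizing in the corresponding quotient, so $l_p(G_n)=n$.

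The subgroup $\langle y\rangle$ is picky in $G_1$. Suppose that $\langle x\rangle$ is picky of order $p^{n-1}$ in $G_{n-1}$. Let $B$ be the base group of $G_n$, and let $b\in B$ have entry $x$ at one point of each $\langle y\rangle$-orbit on $V$ and entry $1$ elsewhere. Then $z=by$ has order $p^n$. Let $S$ be a Sylow $p$-subgroup containing $z$. It maps onto $\langle y\rangle$, so $S=(S\cap B)\langle z\rangle$. The group $S\cap B$ is a product of Sylow $p$-subgroups of the coordinates. Each of these is normalized by $x$, as we see from $z$ at the fixed point of $y$ and from $z^p$ at the other points. So each contains $x$ and is uniquely determined. Hence $S$ is unique.
\end{proof}

We finish with Corollary \ref{cor:C}, whose statement we repeat.

\begin{cor}
Let $G$ be $p$-solvable with $l_p(G)>10^6(n+1)$, and let $A\le G$ have order $p^n$. Then
\begin{enumerate}[label={\upshape(\alph*)}]
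\item $A$ lies in a vertex of some $\varphi\in\IBr(G)$ of degree divisible by $p$, and
\item $G$ has a $p$-weight $(Q,\tau)$ such that $A\le Q$ and $Q$ is not a Sylow $p$-subgroup of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:A}, $A$ is not picky. We show by induction on $|G|$ that (a) holds for any $p$-subgroup $A$ that is not picky in a $p$-solvable group $G$. Let $K$ be a minimal normal subgroup. If $AK/K$ is not picky in $G/K$, we inflate the character given by induction. So assume that $AK/K$ is picky, and let $P\ge A$ be a Sylow $p$-subgroup. All Sylow $p$-subgroups containing $A$ lie in $KP$. Hence $K$ is a $p'$-group, and $\CC_K(A)>\CC_K(P)$ by Lemma \ref{picky}(a).

We now recall a known consequence of the Glauberman correspondence. A $p$-group acting coprimely on $K$ fixes as many irreducible characters as conjugacy classes, and each fixed class meets the fixed-point subgroup in exactly one class of that subgroup \cite[Theorem 13.24 and Corollary 13.10]{I1976}. If every $A$-invariant member of $\Irr(K)$ were $P$-invariant, it would follow that the proper subgroup $\CC_K(P)$ meets every class of $\CC_K(A)$, which is impossible. So some $\theta\in\Irr(K)$ is fixed by $A$ but not by $P$.

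Let $Q\ge A$ be a Sylow $p$-subgroup of $G_\theta$. Since $AK/K$ is picky, $KQ\le KP$, and so $|Q|<|P|$. The character $\theta$ extends to $KQ$, and the extension induces a character of $G_\theta$ of $p'$-degree. Hence some $\psi\in\IBr(G_\theta)$ of $p'$-degree lies over $\theta$. By the Clifford correspondence, $\varphi=\psi^G$ is irreducible. It has vertex $Q$ and degree divisible by $p$, which proves (a).

For (b), the number of $p$-weights with first component $Q$ is at least the number of irreducible Brauer characters with vertex $Q$. This is Theorem A of \cite{CJ} for $\pi=p'$, a case that goes back to \cite{IN}. A vertex of a character of degree divisible by $p$ is not a Sylow $p$-subgroup, so (b) follows from (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} E. G. Bryukhanova, \emph{The relation between $2$-length and derived length of a Sylow $2$-subgroup of a finite soluble group}, Mat. Zametki \textbf{29} (1981), 161--170.

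\bibitem{CJ} X. Chang and P. Jin, \emph{Weights for $\pi$-partial characters of $\pi$-separable groups}, arXiv preprint, April 2024.

\bibitem{D} E. C. Dade, \emph{Carter subgroups and Fitting heights of finite solvable groups}, Illinois J. Math. \textbf{13} (1969), 449--514.

\bibitem{HH} P. Hall and G. Higman, \emph{On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem}, Proc. London Math. Soc. (3) \textbf{6} (1956), 1--42.

\bibitem{HR} B. Hartley and A. Rae, \emph{Finite $p$-groups acting on $p$-soluble groups}, Bull. London Math. Soc. \textbf{5} (1973), 197--198.

\bibitem{I1973} I. M. Isaacs, \emph{Characters of solvable and symplectic groups}, Amer. J. Math. \textbf{95} (1973), 594--635.

\bibitem{I1976} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{I2008} I. M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., Providence, RI, 2008.

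\bibitem{IN} I. M. Isaacs and G. Navarro, \emph{Weights and vertices for characters of $\pi$-separable groups}, J. Algebra \textbf{177} (1995), 339--366.

\bibitem{M} A. Moret\'o, \emph{Alperin's main problem of block theory}, arXiv:2605.11988.

\bibitem{MNR} A. Moret\'o, G. Navarro and N. Rizo, \emph{Character values of $p$-solvable groups on picky elements}, arXiv:2506.11670.

\bibitem{NS} G. Navarro and B. Sambale, \emph{Weights for nilpotent subgroups}, Int. Math. Res. Not. (2021), 2526--2538.

\bibitem{R} A. Rae, \emph{Sylow $p$-subgroups of finite $p$-soluble groups}, J. London Math. Soc. (2) \textbf{7} (1973), 117--123.

\end{thebibliography}
\end{document}
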